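\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,total={6in,9in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\title{\sc The complete propagation diagram for the Nagumo equation on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the direction of bistable fronts on $k$-ary trees depends on the diffusion parameter. For a general bistable nonlinearity, the speed changes sign at most once, across a threshold given by a variational formula. For the cubic and every $k\ge2$ we prove the full diagram suggested by numerical experiments: the speed is negative exactly on a half-line, it is positive exactly on a possibly empty interval, and a pinning interval separates the two. We also improve the explicit bounds for the half-line and show that the pinning region of the cubic never pinches off, including on the standard lattice $k=1$.
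\end{abstract}

\section{Introduction}
This paper concerns the lattice differential equation (LDE)
\begin{equation}\label{lde}
\dot u_i=d[\Delta_ku]_i+g(u_i;a),\qquad [\Delta_ku]_i=ku_{i+1}-(k+1)u_i+u_{i-1},\qquad i\in\Z,
\end{equation}
with $d>0$, $k>0$ and a bistable nonlinearity $g$. The main example is the cubic
\begin{equation}\label{cubic}
g(u;a)=u(1-u)(u-a),\qquad a\in(0,1).
\end{equation}
For integer $k$, the LDE governs the solutions of a reaction-diffusion equation on the bi-infinite $k$-ary tree that are constant on each layer. We study the sign of the speed $c$ of the fronts
\begin{equation}\label{ansatz}
u_i(t)=\Phi(i-ct),\qquad \Phi(-\infty)=0,\qquad\Phi(+\infty)=1,
\end{equation}
as $d$ increases. For $k>1$ our findings are as follows.
\begin{enumerate}[(i)]
\item For any bistable $g$, the direction of propagation reverses at most once (Theorem~\ref{thm:energy}).
\item For the cubic and $k\ge2$, the successive signs of $c$ are exactly $0,-$ or $0,+,0,-$. A single critical value of $a$ decides which of the two occurs (Theorem~\ref{thm:main}).
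\item For the cubic, the regions $c>0$ and $c<0$ never touch (Theorem~\ref{thm:gap}), and $c<0$ holds whenever $d>(k+1)a^2/(4(k-1)^2)$ (Theorem~\ref{thm:explicit}).
\end{enumerate}

\paragraph{Propagation reversal}
Spreading, pinned and retreating fronts on trees were described by Kouvaris, Kori and Mikhailov \cite{KKM}. Hupkes, Juki\'c, Stehl\'ik and \v{S}v\'igler \cite{HJSS} proved that increasing $d$ can reverse the direction of a front. In particular, for the cubic they obtained $c<0$ for
\begin{equation}\label{dstar}
d>d^*(a,k)=\frac{a^2}{4(\sqrt k-1)^2}.
\end{equation}
Hupkes and Juki\'c \cite{HJ} located the reversal asymptotically for $k\downarrow1$. Hupkes, Stehl\'ik, \v{S}v\'igler and Yu \cite{HSSY} treated periodic trees and enlarged the known pinning region for homogeneous ones. These results give sufficient conditions for each sign of $c$. They leave gaps in the $(a,d)$ plane, in which further transitions were excluded only numerically. An exact diagram is available for McKean's piecewise linear nonlinearity, where Stehl\'ik \cite{S} computed the pinned fronts in closed form.

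\paragraph{Pinning}
Keener \cite{K} established pinning for $k=1$ and small $d$. For special nonlinearities, the interval of values of $a$ with $c=0$ collapses to a point at a finite value of $d$; see \cite{HPS} and the recent constructions in \cite{HSV}. Theorem~\ref{thm:gap} shows that this never happens for the cubic. We are not aware of an earlier proof that covers all $d>0$, even for $k=1$. The key input is Ushiki's theorem \cite{U} that entire planar diffeomorphisms have no saddle connections.

\paragraph{Critical fronts}
For (i) we use a discrete version of the exponentially weighted energy that is familiar from parabolic equations \cite{FM,LMN}. For (ii) we examine the degenerate stationary fronts at the edge of the pinning region, as was done for other purposes in \cite{CB,HM}. The direction of this edge is determined by a Melnikov sum $M$. The main new step is an a priori analysis of all such fronts with $M\le0$. It shows that they cannot border the region $c<0$, and that the region $c>0$ is locally convex in the $d$-direction wherever $M=0$. No computer assistance is needed.

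Statement (ii) covers every tree with branching. We do not prove it for the non-integer values $1<k<2$ or for general $g$, and we do not obtain closed formulas for the transition points.

\paragraph{Organization}
The results are stated in \S\ref{sec:main}. We derive a comparison lemma and the explicit bounds in \S\ref{sec:cp}, and treat general nonlinearities in \S\ref{sec:energy}. In \S\ref{sec:edge} we reduce the problem near the edge of the pinning region to a scalar equation. The a priori estimates occupy \S\ref{sec:crit}, and the diagram is assembled in \S\ref{sec:diagram}.

\section{Main results}\label{sec:main}
We use the bistability assumption of \cite{HJSS}, writing $g'=\partial_ug$.
\begin{itemize}
\item[(Hg)] The map $g$ is $C^1$ on $\R\times[0,1]$. For $a\in(0,1)$, the function $g(\cdot;a)$ is positive on $(-\infty,0)\cup(a,1)$ and negative on $(0,a)\cup(1,\infty)$, with $g'(0;a)<0$, $g'(1;a)<0$ and $g'(a;a)>0$.
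\end{itemize}
Let $\cH=(0,1)\times(0,\infty)$ and $\cN[u]=d\Delta_ku+g(u;a)$. We apply $\Delta_k$ and $\cN$ both to sequences and to functions on $\R$. Fronts \eqref{ansatz} then satisfy $-c\Phi'=\cN[\Phi]$.

\begin{proposition}[{\cite[Thm.~2.1]{MP}}]\label{prop:MP}
Assume (Hg) and pick $k>0$ and $(a,d)\in\cH$. There is a unique speed $c=c(a,d,k)$ for which a non-decreasing front \eqref{ansatz} exists. This speed depends continuously on the parameters. If $c\ne0$, then $\Phi\in C^1$ and $\Phi'>0$.
\end{proposition}

In particular, the sets $\cH^\pm=\{(a,d)\in\cH:\pm c>0\}$ are open. We also use the following facts.

\begin{proposition}[{\cite[\S2]{HJSS}}]\label{prop:old}
Assume (Hg) and pick $k>1$ and $a\in(0,1)$. Then $c=0$ for all small $d$ and $c<0$ for all large $d$. For the cubic, $\cH^+$ is non-empty and $c\ge0$ whenever $d<a^2/(4k)$.
\end{proposition}

\subsection{General nonlinearities}
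Write $V(w)=-\int_0^wg(1-r;a)\,dr$ and define
\[
d_E(a,k)=\sup_w\frac{2\sum_ik^iV(w_i)}{\sum_ik^{i+1}(w_{i+1}-w_i)^2},
\]
where $w$ ranges over the non-zero, finitely supported sequences with values in $[0,1]$.

\begin{theorem}\label{thm:energy}
Assume (Hg) and pick $k>1$ and $(a,d)\in\cH$. Then $c\ge0$ if $d\le d_E$, and $c\le0$ if $d\ge d_E$. The number $d_E$ is finite, and it is positive if and only if $\int_0^1g(u;a)\,du<0$.
\end{theorem}

\subsection{Cubic nonlinearity}
Our main result replaces the sufficient condition \eqref{dstar} by a necessary and sufficient one, and describes all the remaining values of $d$.

\begin{theorem}\label{thm:main}
Let $g$ be the cubic \eqref{cubic} and pick $k\ge2$. Then the following claims hold.
\begin{enumerate}[(i)]
\item There is a continuous, strictly increasing function $d_c:(0,1)\to(0,\infty)$ such that
\[c(a,d,k)<0\iff d>d_c(a).\]
\item There is $a_*\in[\frac12,1)$ such that $c(a,d,k)\le0$ for all $a\le a_*$ and $d>0$. For each $a>a_*$ there are $0<d_1(a)<d_2(a)<d_c(a)$ such that
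\[c(a,d,k)>0\iff d_1(a)<d<d_2(a).\]
\end{enumerate}
\end{theorem}

The strict inequality $d_2<d_c$ comes from the next result, which holds for all $k$.

\begin{theorem}\label{thm:gap}
Let $g$ be the cubic and pick $k>0$. Then $\cH^+$ and $\cH^-$ have disjoint closures in $\cH$. In particular, for $k=1$ and every $d>0$ we have $c=0$ for all $a$ in a neighbourhood of $\frac12$.
\end{theorem}

Our final result locates the transitions explicitly.

\begin{theorem}\label{thm:explicit}
Let $g$ be the cubic and pick $k>1$ and $(a,d)\in\cH$.
\begin{enumerate}[(i)]
\item We have $c<0$ whenever
\[d>\frac{(k+1)a^2}{4(k-1)^2}=\frac{k+1}{(\sqrt k+1)^2}\,d^*(a,k).\]
\item Write $D=(k+1)d$ and $\kappa=\frac{k-1}{k+1}$. Then $c$ has the same strict sign as $a-\frac12-\kappa\sqrt D$ whenever
\[\Big|a-\frac12-\kappa\sqrt D\Big|>\frac{\kappa}{8\sqrt D}+\frac1{20D}.\]
\end{enumerate}
\end{theorem}

For $k\ge2$, item (i) and Proposition~\ref{prop:old} give $1\le4kd_c(a)/a^2\le k(k+1)/(k-1)^2$. The relative gap is $O(k^{-1})$, compared with $O(k^{-1/2})$ for \eqref{dstar}. For fixed $a>\frac12$ and $k\downarrow1$, item (ii) places the reversal within a bounded distance of $\bar d=(k+1)(a-\frac12)^2/(k-1)^2$. The corresponding distance in \cite{HJ} is $\bar d^{\,3/4}$.

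\section{Comparison principles}\label{sec:cp}
Let $u$ be a sequence with finite limits $u_{\pm\infty}$. We call $u$ a \emph{subsolution} if
\[\cN[u]\ge0,\qquad u_{-\infty}\le0,\qquad u_{+\infty}\le1,\qquad \sup u>0.\]
We call it a \emph{supersolution} if $\cN[u]\le0$, $u_{-\infty}\ge0$, $u_{+\infty}\ge1$ and $\inf u<1$. The following lemma is a version of the usual sliding argument.

\begin{lemma}\label{lem:cp}
Assume (Hg) and pick $k>0$ and $(a,d)\in\cH$.
\begin{enumerate}[(i)]
\item A subsolution exists if and only if $c\le0$. A supersolution exists if and only if $c\ge0$.
\item Let $\Psi:\R\to(0,1)$ be a continuous increasing bijection. If $\cN[\Psi]<0$ on $\R$, then $c>0$. If $\cN[\Psi]>0$ on $\R$, then $c<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that a subsolution $u$ cannot coexist with a function $\Psi$ as in (ii) that has $\cN[\Psi]<0$. First, $u\le1$, since $\cN[u]$ would be negative at a maximum above $1$. The continuous function $h\mapsto\sup_i(u_i-\Psi(i+h))$ therefore has a positive limit at $-\infty$ and a non-positive limit at $+\infty$. It takes every small value $\varepsilon>0$, and the supremum is then attained at some $j$. With $\xi=j+h$ we find
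\[0\le\cN[u]_j\le\cN[\Psi](\xi)+g(\Psi(\xi)+\varepsilon;a)-g(\Psi(\xi);a).\]
For small $\varepsilon$ the right-hand side is negative for all $\xi$. Indeed, $g$ decreases near $0$ and $1$, while $\cN[\Psi]$ is bounded away from zero on compact sets. This proves the claim.

If $c>0$, then $\Phi$ is such a function $\Psi$. If $c\le0$, then $(\Phi(i))_i$ is a subsolution. This gives the first halves of (i) and (ii). The second halves are symmetric.
\end{proof}

The cubic is decreasing in $a$ for $u\in(0,1)$. Applying (i) to $(\Phi(i))_i$ hence shows that the sign of $c$ is non-decreasing in $a$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For $r>0$, the logistic profile $\Psi(\xi)=\big(1+(1+1/r)^{-\xi}\big)^{-1}$ satisfies
\[\cN[\Psi]=\Psi(1-\Psi)\big(H(\Psi)-a\big),\qquad H(v)=v+\frac{dN(v)}{(r+v)(r+1-v)},\]
where $N(v)=(k-1)r+k-(k+1)v$. By Lemma~\ref{lem:cp} it suffices to compare $H$ with $a$ on $(0,1)$.

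For (i), let $b\in(a,1]$ be the largest number with $d\ge(k+1)b^2/(4(k-1)^2)$, and take $r=b/(k-1)$. We show that $H\ge b$. For $v\le b$ we have
\[\frac{N(v)}{k+1}=b-v+\frac{k(1-b)}{k+1}\ge(b-v)\frac{r+1-v}{r+b-v},\]
because $\frac{b-v}{r+b-v}\le\frac{k-1}k<\frac k{k+1}$. Since $(r+v)(r+b-v)\le(r+b/2)^2\le(k+1)d$, this gives $H(v)\ge b$. The case $v>b$ only occurs if $b<1$, and then $d=(k+1)r^2/4\le r(r+1)\le(r+v)(r+1-v)$. Since $N(v)\ge b-v$, we again obtain $H(v)\ge b$.

For (ii), choose $r$ with $r(r+1)=D$. A direct computation yields
\[H(v)=\frac12+\frac{\kappa D\sqrt{D+1/4}+(v-\frac12)v(1-v)}{D+v(1-v)}.\]
We have $|v-\frac12|v(1-v)<\frac1{20}$. In addition, $D\sqrt{D+1/4}/(D+v(1-v))$ lies between $D/\sqrt{D+1/4}$ and $\sqrt{D+1/4}$, hence within $1/(8\sqrt D)$ of $\sqrt D$. The claim follows.
\end{proof}

\section{Weighted energy}\label{sec:energy}
In this section we consider the functional
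\[\mathcal E(w)=\sum_ik^i\Big[\frac{dk}2(w_{i+1}-w_i)^2-V(w_i)\Big],\qquad\frac{\partial\mathcal E}{\partial w_i}=k^i\cN[1-w]_i.\]
By definition, $d<d_E$ holds if and only if $\mathcal E(w)<0$ for some finitely supported $w$ with values in $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Suppose that $d<d_E$. Minimizing $\mathcal E$ over the $[0,1]$-valued sequences supported in a large finite interval gives a minimizer $w\neq0$. Minimality implies $\cN[1-w]_i\le0$ wherever $w_i>0$. The same inequality is automatic where $w_i=0$. Thus $1-w$ is a supersolution and $c\ge0$. By continuity, this extends to $d=d_E$. Proposition~\ref{prop:old} now shows that $d_E$ is finite.

Suppose next that $c>0$ and write $\Psi=1-\Phi$. For large $\xi$ we have $d\Delta_k\Psi=c\Phi'+g(\Phi;a)>0$. Hence $\Psi(\xi)-k\Psi(\xi+1)$ decreases to zero along $\xi+\mathbb N$ and is positive. It follows that $\Psi$, and by the equation also $\Phi'$, is $O(k^{-\xi})$ as $\xi\to\infty$. For $w^h_i=\Psi(i-h)$ we may therefore differentiate termwise to find
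\[\frac{d}{dh}\mathcal E(w^h)=-c\sum_ik^i\Phi'(i-h)^2<0.\]
Since $\mathcal E(w^1)=k\mathcal E(w^0)$, we obtain $\mathcal E(w^0)<0$. This persists after truncating $w^0$ to a large interval, so $d<d_E$.

Finally, $V$ first decreases and then increases on $[0,1]$. If $V(1)\le0$, then $V\le0$ and $d_E\le0$. If $V(1)>0$, the indicator function of a single site gives $d_E>0$.
\end{proof}

\section{The edge of the pinning region}\label{sec:edge}
From now on $g$ is the cubic. We write $\lambda=1/d$, $G=-g$ and $x=3u-1-a$, so that
\[G(u)=u(1-u)(a-u),\qquad G'(u)=\tfrac13\big(x^2-(1-a+a^2)\big)\ge-\tfrac13,\qquad G''(u)=2x.\]
If $c=0$, then $u_i=\Phi(i)$ solves $\Delta_ku=\lambda G(u)$. It is strictly increasing, since $u_i=u_{i-1}$ would force both neighbouring differences to vanish as well. We consider the operator $\cL=\Delta_k-\lambda G'(u)$ on the space $\ell_0^\infty$ of sequences that vanish at $\pm\infty$. We call $(u,p)$ a \emph{critical front} if $p\in\ell^\infty_0$ is positive and $\cL p=0$. We normalize $p_0=1$ and write $\mu_i=k^ip_i$.

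Let us record the behaviour of solutions to $\cL f=\nu f$ with $\nu\ge0$. At both ends, the limiting characteristic equation has the form $k\zeta+\zeta^{-1}=k+1+\beta$ with $\beta>0$. Its roots satisfy
\[0<\zeta_-<\min\{1,k^{-1}\}\le\max\{1,k^{-1}\}<\zeta_+,\qquad\zeta_-\zeta_+=k^{-1}.\]
By Poincar\'e's theorem on linear recurrences, $f_{i+1}/f_i$ tends to one of these roots at each end if $f\neq0$. Hence $f$ is bounded if and only if $\sum k^if_i^2<\infty$. In this case $f\in\ell_0^\infty$ and $\sum k^i|f_i|<\infty$.

For a critical front and a bounded sequence $f$, summation by parts thus gives
\begin{equation}\label{green}
\cW_i[f]:=k^{i+1}(p_{i+1}f_i-p_if_{i+1})=\sum_{j>i}\mu_j[\cL f]_j=-\sum_{j\le i}\mu_j[\cL f]_j.
\end{equation}
We introduce the sums
\[M=\lambda\sum_i\mu_iG(u_i),\qquad B=\sum_i\mu_ix_ip_i^2,\qquad Q(\chi)=\sum_i\mu_i\big(\lambda G'(u_i)\chi_i-x_i\chi_i^2\big).\]
Their signs do not change when the front is shifted and $p$ is renormalized.

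\begin{lemma}\label{lem:fold}
Pick $k>0$ and let $(a_0,d_0)\in\cH$ lie on the boundary of $\cH^+$ or $\cH^-$. Then there is a critical front $(u,p)$ at these parameters. There are also smooth functions $U(t,a,d)\in u+\ell_0^\infty$ and $\cR(t,a,d)\in\R$, defined near $(0,a_0,d_0)$ and equal to $u$ and $0$ at this point, with the following properties.
\begin{enumerate}[(i)]
\item We have $U_0=u_0+t$, $\cN[U]_0=\cR$ and $\cN[U]_i=0$ for $i\ne0$.
\item We have $\cR<0$ whenever $(a,d)\in\cH^+$ and $\cR>0$ whenever $(a,d)\in\cH^-$.
\item At $(0,a_0,d_0)$ we have $\partial_t\cR=0$, $\partial_t^2\cR=-2B$, $\partial_d\cR=M$ and $\partial_a\cR<0$.
\item If $M=0$, then $\cL\chi=-\lambda^2G(u)$ is solvable in $\ell_0^\infty$, and every solution satisfies
\[\cR(\tau\chi_0,a_0,d_0+\tau)=Q(\chi)\tau^2+o(\tau^2).\]
\end{enumerate}
\end{lemma}
\begin{proof}
By continuity we have $c=0$, which provides $u$. The operator $\cL$ is a compact perturbation of a strictly diagonally dominant operator, so it is Fredholm of index zero. If it were invertible, the implicit function theorem and Lemma~\ref{lem:cp} would give $c=0$ near $(a_0,d_0)$. Hence $\cL$ has a non-trivial kernel.

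On $\ell^2$ with weights $k^i$, the operator $\cL$ is self-adjoint with negative essential spectrum. The top of its spectrum is therefore an eigenvalue $\nu\ge0$ with a positive eigenvector $p$. Suppose that $\nu>0$. For small $\varepsilon>0$, all entries of $\pm\cN[u\pm\varepsilon p]$ are then positive. Since $g'<0$ near $0$ and $1$, the entries of $\pm\cN[u\pm\varepsilon p\mp\varepsilon']$ have a positive infimum for small $\varepsilon'>0$. These two sequences are thus a sub- and a supersolution for all nearby parameters, which again gives $c=0$ near $(a_0,d_0)$. We conclude that $\nu=0$.

The kernel of $\cL$ is spanned by $p$, and by \eqref{green} its range is $\{f:\sum\mu_if_i=0\}$. The implicit function theorem now yields $U$ and $\cR$ as in (i). Depending on the sign of $\cR$, the sequence $U$ is a sub- or supersolution, which gives (ii). Items (iii) and (iv) follow by differentiating $\cR=\sum\mu_i\cN[U]_i$. Here we use $\partial_tU=p$ and $\sum\mu_i[\Delta_kf]_i=\lambda\sum\mu_iG'(u_i)f_i$, and in (iv) that $\chi$ is the derivative of $U$ along the given line.
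\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
At a common boundary point of $\cH^+$ and $\cH^-$, Lemma~\ref{lem:fold}(ii) gives $\cR(t,a_0,d_0)=0$ for all small $t$. The polynomial automorphism
\[(X,Y)\mapsto\big(Y,\,k^{-1}[(k+1)Y-X+\lambda G(Y)]\big)\]
of $\C^2$ then has uncountably many orbits that connect the saddle $(0,0)$ to the saddle $(1,1)$. This is excluded by Ushiki's theorem \cite{U}. We include the argument in the form needed here.

The unstable manifold of $(0,0)$ and the stable manifold of $(1,1)$ are the images of injective holomorphic immersions $\mathcal U,\mathcal S:\C\to\C^2$; see \cite{MNTU}. The closed set $\{(\xi,\xi'):\mathcal U(\xi)=\mathcal S(\xi')\}$ is uncountable, so its set $Z$ of non-isolated points is closed and non-empty. At each point of $Z$ the two immersed curves coincide locally. Hence $Z$ is the graph of a biholomorphism between open subsets of $\C$.

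Gluing two copies of $\C$ along $Z$ gives a connected Riemann surface, which is Hausdorff because $Z$ is closed. It contains $\C$ as a proper open subset, since $(1,1)\notin\mathcal U(\C)$. The inclusion lifts to an injective holomorphic map from $\C$ into the universal cover. This cover cannot be the disc, by Liouville's theorem, or the plane, since the inclusion would then be onto. The surface is therefore compact. But $\mathcal U$ and $\mathcal S$ define a non-constant holomorphic map from it into $\C^2$, a contradiction.

The statement for $k=1$ follows from the symmetry $c(1-a,d,1)=-c(a,d,1)$.
\end{proof}

\section{Critical fronts}\label{sec:crit}
The goal of this section is the following result.

\begin{proposition}\label{prop:crit}
Pick $k\ge2$ and let $(u,p)$ be a critical front with $M\le0$. Then the following claims hold.
\begin{enumerate}[(i)]
\item We have $B>0$.
\item We have $d\le3(1-a)$.
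\item If $M=0$, then $Q(\chi)>0$ for some solution $\chi\in\ell^\infty_0$ of $\cL\chi=-\lambda^2G(u)$.
\end{enumerate}
\end{proposition}

We fix such a front for the whole section and write
\[w_i=1-u_i,\qquad\delta_i=u_i-u_{i-1},\qquad A_i=2u_i-a,\qquad\rho_i=\frac{w_{i+1}}{w_i},\qquad s_i=\frac{p_{i+1}}{p_i}.\]
The equations for $u$ and $p$ give $\lambda G(u_i)=k\delta_{i+1}-\delta_i$, together with
\begin{align}
\lambda u_i(u_i-a)&=\rho_{i-1}^{-1}+k\rho_i-k-1,\label{ricw}\\
\lambda G'(u_i)&=s_{i-1}^{-1}+ks_i-k-1.\label{ricp}
\end{align}
Taylor expansion of the cubic yields the exact identities
\begin{equation}\label{Lid}
[\cL w]_i=\lambda w_i^2A_i,\qquad[\cL\delta]_i=-\lambda\delta_i^2(A_i-w_{i-1}),\qquad[\cL\delta_{\cdot+1}]_i=\lambda\delta_{i+1}^2(x_i+\delta_{i+1}).
\end{equation}

\subsection{Interlacing}
\begin{lemma}\label{lem:inter}
For all $i$ we have
\[\frac{\delta_{i+1}}{\delta_i}>s_i>\frac{\delta_{i+2}}{\delta_{i+1}}>\rho_i.\]
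The sequences $s_i$ and $\rho_i$ are decreasing. In addition, $\lambda\ge3(k-1)$.
\end{lemma}
\begin{proof}
The factors $A_i-w_{i-1}=2u_i+u_{i-1}-1-a$ and $x_i+\delta_{i+1}=2u_i+u_{i+1}-1-a$ increase from negative to positive values. For each $i$, one of the two sums in \eqref{green} hence has terms of a single sign. This shows that $\cW_i[\delta]<0<\cW_i[\delta_{\cdot+1}]$, which are the first two inequalities. The ratios $\delta_{i+1}/\delta_i$ and $s_i$ therefore decrease, and the claims for $\rho_i$ follow from $w_i=\sum_{j>i}\delta_j$.

The ratio $p_i/\delta_i$ decreases, and $G(u_i)$ changes sign once, from positive to negative. Hence $M\ge CN$ for some $C>0$, where $N=\sum k^i\delta_i(k\delta_{i+1}-\delta_i)$. With $S=\sum k^i\delta_i^2$ we obtain
\[-(k-1)S\ge2N-(k-1)S=\sum k^i\delta_i[\Delta_k\delta]_i=\lambda\sum k^i\delta_i\big(G(u_i)-G(u_{i-1})\big)\ge-\tfrac13\lambda S.\qedhere\]
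\end{proof}

Write $\epsilon_i=w_i-kw_{i+1}$. Since $\lambda G(u_i)=\epsilon_i-\epsilon_{i-1}$, we have
\[M=\sum_i\mu_iw_i(1-k\rho_i)(1-ks_i).\]
The terms with large $i$ are positive, so $M\le0$ requires an index with $\rho_i<1/k<s_i$. We shift the front so that $-1$ is the last index with $s_i>1/k$. Then also $\rho_{-1}<1/k$, and $\mu_i$ is non-increasing for $i\ge0$. We abbreviate
\[q=p_{-1}<k,\qquad v=u_{-1},\qquad y=\frac{w_{-1}}{w_0}>k,\qquad z=y-1=\frac{\delta_0}{w_0},\qquad e=y-k\in(0,z-1],\]
and introduce the quantities
\[\Gamma=\frac{\lambda G(v)}{w_0},\qquad F=\frac{\cW_{-1}[w]}{w_0}=y-q,\qquad E=-\frac{\cW_{-1}[\delta]}{w_0}=qz-\frac{\delta_{-1}}{w_0}>0.\]
We have $\Gamma=kz-\delta_{-1}/w_0=E+z(k-q)>0$, so $v<a$. Summing by parts only over $i\ge0$, we find
\[M=-\epsilon_{-1}+\sum_{i\ge0}\mu_iw_i(1-k\rho_i)(1-ks_i)+\lambda\sum_{i<0}\mu_iG(u_i)\ge w_0\Big(-e+\frac qk\Gamma\Big).\]
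This gives our basic inequalities
\begin{equation}\label{basic}
z(k-q)<\Gamma\le\frac{ke}q,\qquad\text{and hence}\qquad k-1<z\Big(1-q+\frac{q^2}k\Big).
\end{equation}

Next, \eqref{green} and \eqref{Lid} give
\begin{equation}\label{sums}
w_0F=\lambda\sum_{i\ge0}\mu_iw_i^2A_i,\qquad w_0E=\lambda\sum_{i\ge0}\mu_i\delta_i^2(A_i-w_{i-1}).
\end{equation}
Since $u_0>\frac12$ and $u_1>\frac34$, we have $A_0>0$ and $A_i>w_{i-1}$ for $i\ge1$. In addition, $\delta_i\ge zw_i$ for $i\ge0$, with equality at $i=0$. It follows that
\[w_0(F-E/z^2)\le\lambda\sum_{i\ge0}\mu_iw_i^2w_{i-1}\le\frac{\lambda w_0^2w_{-1}}{1-y^{-3}}.\]
With $\Lambda=\lambda w_0w_{-1}$ and $\theta=1-y^{-3}$, this reads
\begin{equation}\label{Lam}
\Lambda\ge\theta(F-E/z^2).
\end{equation}
Finally, write $\hat v=v/w_0$ and $\hat m=(a-v)/w_0$, so that $A_0-w_{-1}=w_0(\hat v+z-1-\hat m)$. The definition of $\Gamma$ and the first term of the second sum in \eqref{sums} give
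\begin{equation}\label{core}
\Gamma=\Lambda\hat v\hat m,\qquad\Lambda(\hat v+z-1-\hat m)\le yE/z^2.
\end{equation}

\subsection{The left tail}
\begin{lemma}\label{lem:q}
We have $q<\frac23$.
\end{lemma}
\begin{proof}
We rule out three cases. Note that $z\ge\frac85$ implies $\theta>0.94$ and $\frac1y+\frac1z<1.01$.

\textbf{Case 1:} $\frac23\le q\le\frac34k$. The convex function $1-q+q^2/k$ is at most $\frac59$, $\frac12$ and $\frac58$ at $q=\frac23$, $1$ and $\frac34k$, respectively. By \eqref{basic} we thus have $z>\frac85$, and even $z>\frac95$ if $q\le1$. Lemma~\ref{lem:inter} gives $s_{-2}^{-1}<\delta_{-1}/\delta_0=q-E/z$, so \eqref{ricp} implies
\[\Lambda(\hat m-\hat v)-\frac\Gamma y=\lambda G'(v)\le q-\frac Ez+\frac kq-k-1.\]
Adding this to the inequality in \eqref{core} and using \eqref{Lam}, we obtain
\[\theta(z-1)F\le\frac Ez+\frac\Gamma y+q+\frac kq-k-1.\]
Substituting $E=\Gamma-z(k-q)$ and $\Gamma\le ke/q$ shows that
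\[\Theta(q):=\frac{ke}q\Big(\frac1y+\frac1z\Big)+\frac kq+2q-2k-1-0.94(z-1)(y-q)\ge0.\]
For fixed $y$ and $k$, the function $\Theta$ is convex. It hence suffices to show that it is negative at $\frac34k$ and $1$, and also at $\frac23$ if $z>\frac95$. First,
\[\Theta(\tfrac34k)\le1.35e-\tfrac23-0.94e(e+\tfrac12)<0.\]
If $y\ge4$, then $ke(\frac1y+\frac1z)\le\frac{y^2}4(\frac1y+\frac1z)\le\frac7{12}y$. Both $\Theta(1)$ and $\Theta(\frac23)$ are then at most $\frac78y-1.88(y-1)<0$. If $y\le4$, then $ke\le2(z-1)$, and we find
\begin{align*}
\Theta(1)&\le(z-1)(2.02-0.94z)-1<0.32-1,\\
\Theta(\tfrac23)&\le(z-1)\big(2.74-0.94(z+\tfrac13)\big)-\tfrac23<0.59-\tfrac23\qquad\text{for }z>\tfrac95.
\end{align*}

In the remaining cases we have $\frac34k<q<k$. Then \eqref{basic} and $v>\delta_{-1}$ give
\begin{equation}\label{large}
\Gamma\le\tfrac43e,\qquad E\le e+(k-q)\Big(\frac eq-z\Big)\le e\le F,\qquad\hat v\ge kz-\Gamma\ge\frac{2z+4}3.
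\end{equation}

\textbf{Case 2:} $q>\frac34k$ and $z\ge\frac85$. By \eqref{core} we have $\Lambda(\hat v+z-1)\le\Gamma/\hat v+yE/z^2$. Using \eqref{Lam} and \eqref{large} and dividing by $F$, we find
\[\theta(1-z^{-2})(\hat v+z-1)\le\frac4{3\hat v}+\frac y{z^2}.\]
Since $\hat v\ge2.4$, the left-hand side exceeds $1.7$, while the right-hand side is below $1.6$.

\textbf{Case 3:} $q>\frac34k$ and $z<\frac85$. Here $v=\hat v/(\hat v+y)\ge\frac{12}{25}$ and $\sigma:=(z-1)/y\le\frac3{13}$. Since $\lambda\ge3$, we have $a-v=\Gamma/(\lambda vy)\le4\sigma/(9v)$. Consequently,
\[A_0=1+\sigma(1-v)-(a-v)\ge1-\sigma\Big(\frac4{9v}+v-1\Big)\ge1-\frac49\sigma\ge\frac{35}{39},\]
which implies
\[\lambda A_0(A_0-w_{-1})\ge3\cdot\tfrac{35}{39}\big(\tfrac{35}{39}-\tfrac{13}{25}\big)>1.01.\]
On the other hand, comparing the sums \eqref{sums} termwise gives $E\ge z^2(1-w_{-1}/A_0)F$. Since $E\le F$, this yields $A_0(z-1)\le z^2w_0$. The first term of the second sum also gives $\lambda z^2w_0(A_0-w_{-1})\le E\le z-1$. Together these show that $\lambda A_0(A_0-w_{-1})\le1$, a contradiction.
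\end{proof}

Since $q<\frac23$, we have $1-q/k\ge\max\{\frac23,\,1-q+q^2/k\}$. Thus \eqref{basic} implies
\begin{equation}\label{cons}
\Gamma/k>k-1,\qquad e>\tfrac23qz,\qquad e>(k-1)q,\qquad F=k+e-q>k.
\end{equation}
For $i<0$ we have $s_i>\frac32$, so \eqref{ricp} gives $G'(u_i)>0$. Since $u_i<a$ and $G'(a)<0$, it follows that
\begin{equation}\label{left}
G'(u_i)>0\quad\text{and}\quad x_i<0\qquad\text{for all }i<0.
\end{equation}

\begin{lemma}\label{lem:B}
We have $x_0>0$ and $B>0$.
\end{lemma}
\begin{proof}
Write $h=u_0+v-a$, so that $x_0=\delta_0-w_0+h$. Using \eqref{ricw} at $i=0$, together with $\Gamma>z(k-q)$ and $qz<2e$, we compute
\[\lambda\delta_0h=\lambda u_0(u_0-a)+\lambda v(a-v)=z-k+k\rho_0+\frac\Gamma y\ge\frac{z^2+z-k-qz}y\ge\frac{z(z-1)}y.\]
If $h\le v$, then $\delta_0\le a-v$ and hence $\lambda\delta_0v\le\Gamma/y\le kz/y$. In this case \eqref{cons} gives $h\ge v(z-1)/k\ge qv/2$. The bound $h\ge qv/2$ is clear if $h>v$. Using \eqref{cons} once more, we obtain
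\[x_0>\tfrac23q\delta_0+\tfrac12qv.\]
For $i<0$ we have $k^ip_i^3\le r^{|i|}$ with $r=q^3/2$. In addition, $|x_{-1}|=3\delta_0-x_0$ and $|x_i|\le|x_{-1}|+3v$ for $i\le-2$. Discarding the positive terms of $B$ with $i\geq 1$, we find
\[(1-r)B\ge x_0-3r\delta_0-3r^2v>0,\]
since $3r\le\frac23q$ and $3r^2\le\frac12q$.
\end{proof}

\subsection{The right tail}
We now write $\rho=\rho_0$ and $s=s_0=p_1$, together with $\Sigma=x_0+x_1$ and $P=\lambda\delta_1\Sigma$. Recall that $\rho<\frac12$ and $ks\le1$. Since $x_1>3\delta_1$ and $w_1=\delta_1\rho/(1-\rho)$, we have
\begin{equation}\label{xmax}
A_i,\ x_i\le2-a=x_1+3w_1\le\frac{x_1}{1-\rho}\qquad\text{for all }i.
\end{equation}

\begin{lemma}\label{lem:right}
The following claims hold.
\begin{enumerate}[(i)]
\item We have $\rho<0.27$ and $\rho^{-1}\ge k+\frac43$.
\item We have $s_1<\rho$ and $s^{-1}>k+q+0.8$. In particular, $s<0.36$.
\item We have $1.8<P\le s^{-1}-q$.
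\item We have $s\le2\rho(1-\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Using $\mu_i\le1$, $w_i\le w_0\rho^i$ and $A_i\le A_0+2w_0$ in the first sum of \eqref{sums} gives
\begin{equation}\label{Fup}
(1-\rho^2)F\le\lambda w_0A_0+2\rho^2\lambda w_0^2.
\end{equation}
Subtracting the identities \eqref{ricw} for $i=1$ and $i=0$, we obtain
\[\rho^{-1}-y\ge\lambda w_0(1-\rho)\big(A_0+(1-\rho)w_0\big)\ge(1-\rho^2)\big[(1-\rho)F+(1-2\rho)\lambda w_0^2\big].\]
By \eqref{Lam} and $E\le qz$, we have $\lambda w_0^2=\Lambda/y\ge\theta(1-q/z)\ge\frac78(1-q)$. Since $y=F+q$, it follows that
\[1\ge\rho\Big[F+(1-\rho^2)\big((1-\rho)F+\tfrac78(1-2\rho)\big)\Big].\]
With $F$ replaced by its lower bound $2$, the right-hand side is increasing on $[0,\frac12]$ and exceeds $1.006$ at $\rho=0.27$. Hence $\rho<0.27$. The same inequality then gives $\rho^{-1}\ge1.67k\ge k+\frac43$, proving (i).

For $j\ge2$ we have $\delta_j>2w_j$ and $w_{j-1}<A_j/2$. By \eqref{Lid}, the sequence $f_j=w_{j-1}=w_j+\delta_j$ satisfies $[\cL f]_j<0$ for these $j$. Thus $\cW_1[f]<0$, which means $s_1<\rho$. Subtracting \eqref{ricw} at $i=0$ from \eqref{ricp} at $i=1$ now yields
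\[s^{-1}-y=k(\rho-s_1)+\lambda w_0\big[(1-2\rho)A_0+(1-\rho)(1-3\rho)w_0\big].\]
Since $(1-\rho)(1-3\rho)\ge2\rho^2(1-2\rho)$, the bound \eqref{Fup} shows that this is at least $(1-2\rho)(1-\rho^2)F>0.8$. As $y>k+q$, we obtain (ii).

Item (iii) follows from (ii) and the identity
\[P=\lambda\big(G'(u_1)-G'(u_0)\big)=s^{-1}-q-k(s-s_1).\]

Item (iv) follows from (ii) if $\rho\ge\frac14$. Otherwise, we use \eqref{xmax} and $\mu_i\le ks$ to estimate
\[kw_0(s-\rho)=\cW_0[w]=\lambda\sum_{i\ge1}\mu_iw_i^2A_i\le\frac{\lambda ks\,w_0^2\rho^2\,\Sigma}{(1-\rho)(1-\rho^2)}.\]
Since $s\lambda w_0\Sigma=sP/(1-\rho)\le1/(1-\rho)$, we find
\[s-\rho\le\frac{\rho^2}{(1-\rho)^2(1-\rho^2)}\le2\rho^2\le\rho(1-2\rho).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Item (i) is Lemma~\ref{lem:B}. By \eqref{ricp} and Lemma~\ref{lem:right} we have
\begin{equation}\label{Gpos}
\lambda G'(u_i)\ge\rho^{-1}-k-1\ge\tfrac13\qquad\text{for }i\ge2.
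\end{equation}
Since $x_2>0$, we also have $G'(u_2)<G'(1)=1-a$, which proves (ii).

Assume now that $M=0$. Let $\phi\in\ell_0^\infty$ solve $\cL\phi=-\lambda^2G(u)$ with $\phi_0=0$, and write $\eta_i=\phi_i/p_i$. Since $G(u_i)$ changes sign once, \eqref{green} gives
\[\eta_i-\eta_{i+1}=\frac{\cW_i[\phi]}{k^{i+1}p_ip_{i+1}}>0.\]
Keeping one term of the left sum in \eqref{green} shows that $\eta_{-1}\ge\lambda w_0\Gamma/k>\lambda\delta_1$. For $i\ge0$, summation by parts in the right sum yields
\[\cW_i[\phi]=\lambda\Big[k^{i+1}p_{i+1}\delta_{i+1}-\sum_{j\ge i+2}k^j\delta_j(p_{j-1}-p_j)\Big].\]
Using Lemmas~\ref{lem:inter} and~\ref{lem:right}, we conclude that
\begin{align*}
\eta_i-\eta_{i+1}&\le\lambda\delta_{i+1}/p_i\le\lambda\delta_1\qquad\text{for }i\ge0,\\
-\eta_1&\le\lambda\big(\delta_1-k\delta_2(1-s_1)\big)\le\lambda\delta_1\big(1-k\rho(1-\rho)\big)\le\lambda\delta_1(1-s).
\end{align*}

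We now choose
\[\chi=\phi-\frac T\Sigma\,p,\qquad T=1+q(1-s)<\tfrac53.\]
Since $\Sigma\eta_{-1}>P>T$, we have $\chi_i>0$ for $i<0$. By \eqref{left}, these indices contribute positively to $Q(\chi)$. For $i\ge0$ we write $\gamma_i=-\Sigma\chi_i>0$. Then $\gamma_0=T$, while $sP\le1-sq$ gives
\[\gamma_1\le sT+(1-sq)(1-s)=1,\qquad\gamma_{i+1}\le\rho\gamma_i+p_{i+1}P\le\rho\gamma_i+\rho^i\quad\text{for }i\ge1.\]
Hence $\gamma_i\le i\rho^{i-1}$ for $i\ge1$. With $\alpha=x_0/\Sigma\in(0,\frac12)$, we arrive at
\begin{equation}\label{Qlow}
\Sigma\,Q(\chi)\ge T(k+1-ks-q)-\alpha T^2-\sum_{i\ge1}\mu_i\Big(\lambda G'(u_i)\gamma_i+\frac{x_i}\Sigma\gamma_i^2\Big).
\end{equation}

The term $i=1$ of the sum is a convex function of $\gamma_1$ that vanishes at $0$. It is positive at $1$, because $\lambda G'(u_1)>-0.2$ and $x_1/\Sigma=1-\alpha$. We may therefore replace $\gamma_1$ by $1$. For $i\ge2$ we use \eqref{Gpos} and $\gamma_i\le0.54$. Applying \eqref{green} to a constant sequence gives
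\[\lambda\sum_{i\ge1}\mu_iG'(u_i)=k(1-s),\qquad\lambda\sum_{i\ge2}\mu_iG'(u_i)=k^2s(1-s_1)\ge0.73k^2s.\]
For $i\ge2$ we also have $\mu_i\le0.27k^2s$ and, by \eqref{xmax}, $x_i/\Sigma\le1.37(1-\alpha)$. Finally, $\sum_{i\ge2}i^2\rho^{2i-2}<0.347$. The sum in \eqref{Qlow} is thus at most
\[k(1-s)+(1-\alpha)ks-0.335k^2s+0.13(1-\alpha)k^2s.\]
Writing $\bar s=1-s>0.64$, we obtain
\[\Sigma\,Q(\chi)\ge kq\bar s^2+(1+q\bar s)(1-q)-\alpha(1+q\bar s)^2-(1-\alpha)ks+(0.205+0.13\alpha)k^2s.\]
The right-hand side is concave in $q\in[0,\frac23]$ and affine in $\alpha\in[0,\frac12]$. At $q=0$ it exceeds $(1-\alpha)(1-ks)\ge0$. At $q=\frac23$ it is bounded from below by
\[\tfrac43\bar s^2+\tfrac29\bar s-\tfrac23>0\quad\text{if }\alpha=0,\qquad\qquad\tfrac{10}9\bar s^2-\tfrac49\bar s-\tfrac16>0\quad\text{if }\alpha=\tfrac12.\]
Hence $Q(\chi)>0$.
\end{proof}

\section{The propagation diagram}\label{sec:diagram}
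It remains to combine Lemma~\ref{lem:fold} with Proposition~\ref{prop:crit}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At any boundary point $(a,d_0)$ of $\cH^-$, Lemma~\ref{lem:fold}(ii) gives $\cR(t,a,d_0)\ge0$ for all small $t$. Hence $B\le0$, and Proposition~\ref{prop:crit}(i) shows that $M>0$. Thus $\cR(0,a,d)<0$ for $d$ slightly below $d_0$, and $c\ge0$ there. No component of the open set $\{d:c(a,d,k)<0\}$ can therefore have a finite right endpoint. By Proposition~\ref{prop:old}, this set is a half-line $(d_c(a),\infty)$ with $d_c(a)>0$.

The function $d_c$ is non-decreasing because the sign of $c$ is monotone in $a$. It is upper semicontinuous because $\cH^-$ is open. Near $(a,d_c(a))$, the zero set of $\cR(0,\cdot,\cdot)$ is a curve with positive slope $-\partial_a\cR/M$. This curve avoids $\cH^-$, so it lies on or below the graph of $d_c$. Hence $d_c$ is also lower semicontinuous and strictly increasing, which proves (i).

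Turning to (ii), suppose that $c(a_0,\cdot,k)$ is positive at $d'<d''$ but not on all of $[d',d'']$. The set
\[J=\{a\in[a_0,1):c(a,d,k)\le0\text{ for some }d\in[d',d'']\}\]
is then non-empty and relatively closed. For $a\in J$, let $d_0$ be the largest such $d$. Since $c(a,\cdot,k)$ is positive at $d'$ and $d''$, we have $d'<d_0<d''$. Moreover, $\cR(0,a,d)<0$ for $d$ slightly above $d_0$, so the critical front at $(a,d_0)$ has $M\le0$. Proposition~\ref{prop:crit}(ii) gives $d'<3(1-a)$. Consequently, $J$ has a maximum $\bar a<1$.

Consider the point $(\bar a,d_0)$. All pairs $(a,d)$ with $a>\bar a$ and $d\in[d',d'']$ lie in $\cH^+$. Hence $\cR(t,\bar a,d)\le0$ for all $(t,d)$ near $(0,d_0)$, with equality at this point. This forces $M=0$ and, by Lemma~\ref{lem:fold}(iv), $Q(\chi)\le0$ for all solutions $\chi$. We have reached a contradiction with Proposition~\ref{prop:crit}(iii).

The set $\{d:c(a,d,k)>0\}$ is therefore empty or an interval $(d_1,d_2)$. In the latter case $d_1>0$ by Proposition~\ref{prop:old}, while $d_2<d_c$ by (i) and Theorem~\ref{thm:gap}. The values of $a$ for which this set is non-empty form an open interval $(a_*,1)$. We have $a_*<1$ by Proposition~\ref{prop:old} and $a_*\ge\frac12$ by Theorem~\ref{thm:energy}.
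\end{proof}

Lemma~\ref{lem:inter} only uses $k>1$. For $1<k<2$, the first paragraph of the proof hence still shows that $\{d>\frac1{3(k-1)}:c<0\}$ is a half-line. We do not know whether the full diagram persists for these values of $k$.

\end{document}
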